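\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\soc}{\operatorname{sc}}
\newcommand{\opt}{\operatorname{opt}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}

\title{A Short Proof of the $7/4$ Bound for\\ Strategyproof Facility Location on a Cycle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider locating one facility on a cycle so as to minimize its total distance to $n$ strategic agents. \citet{RD25} proved that, for odd $n$, some mechanism that is strategyproof in expectation has approximation ratio at most $7/4$. We give a short, self-contained proof of this theorem that works for every $n$. Our mechanism draws three agents at random and applies to them the Proportional Circle Distance rule of \citet{Meir19}. The bound follows from one estimate of the probability that the facility lands in a given semicircle.
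\end{abstract}

\noindent\textbf{Keywords:} Facility Location $\cdot$ Strategyproofness $\cdot$ Random Sampling $\cdot$ Cycle

\section{Introduction}

A planner must place a facility in a metric space. Each of $n$ agents wants it close to her own ideal point, and the planner wants the sum of these distances to be small. The ideal points are private, so the planner collects reports and applies a mechanism, possibly a randomized one. The mechanism should be strategyproof, meaning that no agent can lower her expected distance by lying. Following \citet{PT13}, its quality is measured by the approximation ratio, the worst-case ratio of its total cost to the optimal one.

On a line, the median report is both strategyproof and optimal \citep{Moulin80}. On a cycle, which models choices such as a time of day, every deterministic strategyproof mechanism that is onto has a dictator \citep{SV02}. Choosing the dictator at random gives the ratio $2-2/n$ \citep{AFPT09}, and \citet{Meir19} asked whether the ratio can be kept away from $2$ as $n$ grows. \citet{RD25} showed that it can, by proving the bound $7/4$ for odd $n$. This paper gives a simpler proof of their theorem.

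\subsection{Related Work}

\citet{Meir19} introduced the Proportional Circle Distance (PCD) mechanism and proved it strategyproof for odd $n$. He showed that its ratio is $5/4$ for three agents but approaches $2$ for many agents. For five agents the ratio is $7-4\sqrt2$ \citep{Farjoun25}.

The closest work is that of \citet{RD25}, who mix PCD with the Random Dictator (RD) mechanism. They order the agents around an optimal point, cut the cycle into a segment, and derive closed formulas for the costs of both mechanisms. They then reduce the resulting rational function to profiles with at most three values and maximize it over those. They also conjecture that their mixture achieves $3/2$. \citet{CLW26} have since obtained the ratio $3/2$ on the cycle for all $n\ge3$, so we claim no new bound. We know their result only from the account of \citet{RD26}, and have not been able to compare their proof with ours.

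Two ideas that we use come from elsewhere. Aggregating random triples of agents was studied on median graphs by \citet{GL16} and \citet{FGMS17}, and the latter compute social cost one coordinate at a time in a hypercube embedding. On a cycle, semicircles take the place of coordinates. The formula expressing distance through semicircles is classical; see \citet{DL97}.

\subsection{Our contribution}

We propose to run PCD on three randomly drawn agents instead of on the whole population. With three reports, strategyproofness can be checked directly. Because the draws are independent, a union bound and the triangle inequality control the probability that the facility lands in a semicircle. The ratio $7/4$ then follows from $p(1-2p)\le1/8$. The proof does not order the agents, look for worst-case profiles, use the parity of $n$, or rely on any cited result. As a supplement, we show that semicircles also give a short proof of the same bound for the original mixture of RD and PCD.

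\section{Preliminaries}

The cycle of length $1$ is $G=[0,1)$ with the distance
\[
d(x,y)=\min(|x-y|,\,1-|x-y|).
\]
The set of agents is $N=\{1,\dots,n\}$, and a \emph{profile} $b\in G^N$ lists their ideal points. A \emph{lottery} $l$ is a finitely supported probability distribution on $G$. Its \emph{cost} to an agent at $x$ is $c_x(l)=\E_{Y\sim l}\,d(x,Y)$, and its \emph{social cost} is $\soc_b(l)=\sum_{i\in N}c_{b_i}(l)$. We identify a point with the lottery that always selects it. The \emph{optimal cost} is $\opt_b=\min_{v\in G}\soc_b(v)$; the minimum exists because the cycle is compact. A \emph{mechanism} maps profiles to lotteries.

\subsection{Common Mechanism Properties}

\begin{definition}
A mechanism $M$ is \emph{strategyproof} (SP) if $c_{b_i}(M(b))\le c_{b_i}(M(b'))$ whenever $b$ and $b'$ differ only in the report of agent $i$. Its \emph{approximation ratio} is at most $\rho$ if $\soc_b(M(b))\le\rho\cdot\opt_b$ for every profile $b$.
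\end{definition}

\subsection{Known SP mechanisms}

\begin{definition}
\emph{RD} selects the report of a uniformly random agent.
\end{definition}

\begin{definition}[\citealp{Meir19}]
List $2k+1$ reports in cyclic order. They divide the cycle into $2k+1$ arcs of total length $1$, some possibly of length $0$. The arc \emph{opposing} a report is the one between the $k$th and the $(k+1)$st reports after it. \emph{PCD} selects each report with probability equal to the length of its opposing arc.
\end{definition}

The main proof uses PCD only for three reports. If they are distinct, the arc opposing one of them is the arc that joins the other two and avoids it. If two of them coincide, their common point is selected with probability $1$.

\section{Analysis}

For odd $n$, the following statement is Theorem~1 of \citet{RD25}.

\begin{theorem}\label{thm:main}
For every number of agents, there is a strategyproof mechanism on $G$ with approximation ratio at most $7/4$.
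\end{theorem}

We prove it for the following mechanism.

\begin{definition}
The \emph{Random Triple} mechanism (RT) draws three agents independently and uniformly from $N$, with replacement, and applies PCD to their three reports.
\end{definition}

\begin{remark}
Like the mixture of RD and PCD, RT treats the agents symmetrically, commutes with rotations and reflections, and selects only reported points. Rescaling extends the theorem to cycles of any length.
\end{remark}

We first check that RT is strategyproof. We then express the social cost of any lottery through the probabilities it gives to semicircles, and finally estimate these probabilities for RT.

\subsection{Strategyproofness}

The next lemma rests on the three-agent case of Meir's strategyproofness theorem, which we prove directly.

\begin{lemma}\label{lem:sp}
RT is strategyproof.
\end{lemma}

\begin{proof}
The draws do not depend on the reports, so we may fix them. Consider an agent with ideal point $x$. If she is not drawn, she has no influence. If she is drawn more than once, the truth costs her $0$. Suppose she is drawn once, and the other two reports are $y$ and $z$. Again, she has no influence if $y=z$, and the truth costs her $0$ if $x\in\{y,z\}$.

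Otherwise the three points divide the cycle into arcs $xy$, $xz$, $yz$ of lengths $\alpha$, $\beta$, $\gamma$, and we may assume $\alpha\le\beta$. Then $d(x,y)=\alpha$, and $\delta:=d(x,z)=\min(\beta,\alpha+\gamma)$ satisfies $\alpha\le\delta\le\alpha+\gamma$. The truth costs her
\[
C=\beta\alpha+\alpha\delta\le\alpha(\beta+\alpha+\gamma)=\alpha.
\]
Suppose she reports a point at distance $r$ from $x$. If $r\ge\alpha$, all three reports are at distance at least $\alpha\ge C$ from $x$. If $r<\alpha$, the arc lengths become $\alpha+\varepsilon$, $\beta-\varepsilon$, $\gamma$ with $\varepsilon=\pm r$. Since $0\le\delta-\alpha\le\gamma$, her cost is
\[
\gamma r+(\beta-\varepsilon)\alpha+(\alpha+\varepsilon)\delta
=C+\gamma r+\varepsilon(\delta-\alpha)\ge C.\qedhere
\]
\end{proof}

\subsection{Social cost through semicircles}

For $t\in(0,\frac12]$, let $H_t=[t,t+\frac12)$. None of these semicircles contains the point $0$.

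\begin{lemma}\label{lem:cost}
Fix a profile $b$ and a lottery $l$. Let $p(t)$ be the fraction of agents in $H_t$, let $q(t)$ be the probability of $H_t$ under $l$, and let $m=\soc_b(0)/n$. Then
\[
m=\int_0^{1/2}p\,dt
\qquad\text{and}\qquad
\frac{\soc_b(l)}{n}=m+\int_0^{1/2}q\,(1-2p)\,dt.
\]
\end{lemma}

\begin{proof}
Take $x,y\in G$ and a shortest arc between them. Apart from finitely many $t$, the semicircle $H_t$ contains exactly one of $x,y$ if and only if one of its endpoints lies inside that arc. The endpoints $t$ and $t+\frac12$ together sweep the cycle once, and they are never both inside the arc. Hence
\[
d(x,y)=\int_0^{1/2}\one[H_t\text{ contains exactly one of }x,y]\,dt.
\]
Let $x$ be the ideal point of a uniformly random agent, and draw $y$ independently from $l$. Taking expectations gives
\[
\frac{\soc_b(l)}{n}=\int_0^{1/2}\bigl(p(1-q)+q(1-p)\bigr)\,dt
=\int_0^{1/2}p\,dt+\int_0^{1/2}q\,(1-2p)\,dt.
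\]
The lottery that always selects $0$ has $q=0$, so $\int_0^{1/2}p\,dt=m$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
RT is strategyproof by Lemma~\ref{lem:sp}. Fix a profile $b$ and rotate the cycle so that $0$ is optimal. Use the notation of Lemma~\ref{lem:cost} with $l=\mathrm{RT}(b)$, so that $m=\opt_b/n$. We claim that, for every $t$,
\begin{equation}\label{eq:key}
q\le3p^2+6pm.
\end{equation}

Let $X_1,X_2,X_3$ be the drawn reports. The facility can land in $H_t$ only if at least one of them lies there. The probability that two or more do is at most $3p^2$.

Suppose that only $X_1$ lies in $H_t$. Its opposing arc then joins $X_2$ and $X_3$ within the complementary semicircle, so $X_1$ is selected with probability $d(X_2,X_3)$. By independence and the triangle inequality, this case contributes to $q$ at most
\[
\E\bigl[\one[X_1\in H_t]\,d(X_2,X_3)\bigr]
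\le p\cdot\E\bigl[d(X_2,0)+d(0,X_3)\bigr]=2pm.
\]
The same holds for $X_2$ and for $X_3$, which proves \eqref{eq:key}.

If $p\le\frac12$, then \eqref{eq:key} and $p(1-2p)\le\frac18$ give
\[
q(1-2p)\le3p(1-2p)(p+2m)\le\tfrac38(p+2m).
\]
If $p>\frac12$, then $q(1-2p)\le0$, so the final bound holds as well. By Lemma~\ref{lem:cost},
\[
\frac{\soc_b(\mathrm{RT}(b))}{n}
\le m+\frac38\int_0^{1/2}(p+2m)\,dt
=m+\frac38(m+m)=\frac74\,m.\qedhere
\]
\end{proof}

\section{The RD+PCD mechanism}

The proof of Theorem~\ref{thm:main} is complete. In this section we show that Lemma~\ref{lem:cost} also gives the bound for the particular mechanism of \citet{RD25}. That mechanism, RD+PCD, runs RD or PCD on all $n=2k+1$ reports, each with probability $\frac12$. It is strategyproof because RD is, and because PCD is strategyproof for every odd $n$ \citep{Meir19}.

\begin{proposition}
For odd $n$, the approximation ratio of RD+PCD is at most $7/4$.
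\end{proposition}

\begin{proof}
Again let $0$ be optimal, and now let $q$ refer to PCD. Generate the outcome $Y$ of PCD by drawing a uniform point $U\in G$ and selecting the report whose opposing arc contains $U$. Almost surely $U$ is not a report, and each of the two closed arcs between $U$ and $Y$ contains at least $k+1$ reports, a strict majority.

Fix $t$ with $p(t)<\frac12$ and suppose $Y\in H_t$. Then $U\notin H_t$, since otherwise one of those arcs would lie in $H_t$. So, up to a null event, either $U=s$ with $0<s<t$, or $U=s+\frac12$ with $t<s<\frac12$. In the first case $[U,Y]\subseteq H_s\cup H_t$, and in the second $[Y,U)\subseteq H_s\cup H_t$. Either way $p(s)+p(t)>\frac12$. Therefore
\[
q(t)\le\int_0^{1/2}\one\bigl[p(s)+p(t)>\tfrac12\bigr]\,ds.
\]

Write $a_+=\max(a,0)$. If $u,v\ge0$ and $u+v>\frac12$, then
\[
(1-2u)_++(1-2v)_+\le1\le(u+v)+2(u+v)^2\le(u+4u^2)+(v+4v^2).
\]
The set $S=\{(s,t)\in(0,\frac12]^2:p(s)+p(t)>\frac12\}$ is symmetric in $s$ and $t$, so
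\begin{align*}
\int_0^{1/2}q\,(1-2p)\,dt
&\le\iint_S\bigl(1-2p(t)\bigr)_+\,ds\,dt\\
&\le\iint_S\bigl(p(t)+4p(t)^2\bigr)\,ds\,dt
\le\frac m2+2\int_0^{1/2}p^2\,dt.
\end{align*}
RD lands in $H_t$ with probability $p(t)$, so its corresponding integral equals $m-2\int_0^{1/2}p^2\,dt$. The average of the two integrals is at most $\frac34m$, and Lemma~\ref{lem:cost} gives the ratio $7/4$.
\end{proof}

\section{Conclusions}

Three random reports suffice for a strategyproof $7/4$-approximation on a cycle, whatever the number of agents. A random dictator lands in a semicircle holding a fraction $p$ of the agents with probability $p$. RT does so with probability at most $3p(p+2m)$, because a lone report there is selected only with probability equal to the distance between the other two. We have not optimized the estimates, and we leave the exact approximation ratio of RT open.

\begin{thebibliography}{99}

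\bibitem[Alon et~al.(2009)]{AFPT09}
N.~Alon, M.~Feldman, A.~D. Procaccia, and M.~Tennenholtz.
Strategyproof approximation mechanisms for location on networks.
arXiv:0907.2049, 2009.

\bibitem[Chan et~al.(2026)]{CLW26}
Chan, Lin, and Wang.
Work on randomized strategyproof facility location on the cycle, 2026, as reported in Section~1 of \citet{RD26}.

\bibitem[Deza and Laurent(1997)]{DL97}
M.~Deza and M.~Laurent.
\emph{Geometry of Cuts and Metrics}. Springer, 1997.

\bibitem[Fain et~al.(2017)]{FGMS17}
B.~Fain, A.~Goel, K.~Munagala, and S.~Sakshuwong.
Sequential deliberation for social choice.
arXiv:1710.00771, 2017.

\bibitem[Farjoun(2025)]{Farjoun25}
I.~Farjoun (advised by R.~Meir).
Strategyproof facility location for five agents on a circle using PCD.
arXiv:2510.17435, 2025.

\bibitem[Goel and Lee(2016)]{GL16}
A.~Goel and D.~T. Lee.
Towards large-scale deliberative decision-making: small groups and the importance of triads.
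arXiv:1605.08143, 2016.

\bibitem[Meir(2019)]{Meir19}
R.~Meir.
Strategyproof facility location for three agents on a circle.
In \emph{SAGT}, pages 18--33, 2019. arXiv:1902.08070.

\bibitem[Moulin(1980)]{Moulin80}
H.~Moulin.
On strategy-proofness and single peakedness.
\emph{Public Choice}, 35(4):437--455, 1980.

\bibitem[Procaccia and Tennenholtz(2013)]{PT13}
A.~D. Procaccia and M.~Tennenholtz.
Approximate mechanism design without money.
\emph{ACM Transactions on Economics and Computation}, 1(4), 2013.

\bibitem[Rogowski and Dziubi\'nski(2025)]{RD25}
K.~Rogowski and M.~Dziubi\'nski.
Improved approximation ratio for strategyproof facility location on a cycle.
In \emph{IJCAI}, pages 4032--4039, 2025. arXiv:2505.12943.

\bibitem[Rogowski and Dziubi\'nski(2026)]{RD26}
K.~Rogowski and M.~Dziubi\'nski.
Search and verification for strategyproof facility location on metric graphs.
arXiv:2611.05092, 2026.

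\bibitem[Schummer and Vohra(2002)]{SV02}
J.~Schummer and R.~V. Vohra.
Strategy-proof location on a network.
\emph{Journal of Economic Theory}, 104(2):405--428, 2002.

\end{thebibliography}

\end{document}
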